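# Sharp rates of convergence for pseudospectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bögli and Siegl proved that generalised norm resolvent convergence implies local Hausdorff convergence of pseudospectra, provided the resolvent norm of the limit is nowhere locally constant. We prove that, in every Banach space and without that hypothesis, the convergence is linear in the resolvent error for all $\varepsilon$ outside a set of zero $\frac12$-dimensional Hausdorff measure. We characterise the compact sets of levels at which the linear rate can fail. In Hilbert spaces and all $L^p$ spaces we also prove a square-root rate for every $\varepsilon$, with at most one exception. The main tool is a Sard theorem for norms of holomorphic functions.

## 1. Introduction

### Setting

Let $\mathcal G$ be a complex Banach space, and let $P,P_k$ be projections of norm one onto subspaces $X,X_k$. Let $T,T_k$ be closed operators in $X,X_k$. Throughout, we assume that for some $\lambda_0$ in all the resolvent sets,
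$$\delta_k:=\|(T_k-\lambda_0)^{-1}P_k-(T-\lambda_0)^{-1}P\|\longrightarrow0 .$$
For Hilbert spaces this is the generalised norm resolvent convergence of [3].

Fix an integer $l\ge1$ and put
$$R(z)=(T-z)^{-1},\qquad F(z)=R(z)^l,\qquad u(z)=\|F(z)\|,$$
with $u=\infty$ on $\sigma(T)$. Define $u_k$ in the same way from $T_k$. For $\varepsilon>0$ write
$$t=\varepsilon^{-l},\qquad S=\{u>t\},\qquad S_k=\{u_k>t\}.$$
For $l=1$ these are the pseudospectra $\sigma_\varepsilon(T)$ and $\sigma_\varepsilon(T_k)$. For $l=2^n$ they are Hansen's $(n,\varepsilon)$-pseudospectra. The Hausdorff distance $d_H$ is taken to be $0$ if both sets are empty and $\infty$ if exactly one is.

### Known results

Extending Hansen [10], Bögli and Siegl [3, Theorems 2.1 and 2.5] proved that
$$d_H(\overline{S_k}\cap K,\overline S\cap K)\to0$$
for densely defined operators in Hilbert spaces, $l=2^n$ and compact $K$, under two hypotheses:

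1. $\overline S\cap K=\overline{S\cap K}\ne\emptyset$;
2. $u$ is not constant on any open subset of $\rho(T)$.

They also treat a fixed Banach space, and they show that neither hypothesis can simply be omitted. Hypothesis 2 can fail for unbounded Hilbert space operators and for bounded Banach space operators [15]. In a complex uniformly convex space, a constant value of $u$ on an open set must be the global minimum [3, Theorems 3.2 and 3.4].

Later work treats strong resolvent convergence [2], pointwise criteria for Hausdorff convergence [13], and Attouch–Wets convergence [4]. These continuity theorems are qualitative.

Rates are known in finite dimensions. Burke, Lewis and Overton [5] and Lewis and Pang [12] proved Lipschitz estimates for matrices, the latter away from critical points of the resolvent norm. A matrix has only finitely many critical values, by semialgebraicity. Hölder estimates for matrix polynomials appear in [11].

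In Hilbert space, Cornean, Garde and Jensen [6] proved that the resolvent norm grows at least quadratically along some segment from each point that is not a global minimum. Their constants depend on the point. I know of no previous rate of convergence of pseudospectra for general operators in infinite dimensions.

### New results

For $E\subset\mathbb R$ define
$$\Gamma(E)=\sup\Big\{\sum_{i=1}^{n-1}\sqrt{t_{i+1}-t_i}\ :\ t_1<\dots<t_n,\ t_i\in E\Big\},$$
and call $E$ **thin** if $\Gamma(E)<\infty$. This is a version of the gap sums of Bates and Norton [1]. A compact thin set has zero $\frac12$-dimensional Hausdorff measure (Lemma 5).

**Theorem 1 (linear rate in every Banach space).** Let $K\subset\mathbb C$ be compact and convex. There is a set $E\subset(0,\infty)$, depending only on $T$, $K$ and $l$, such that $E\cap[a,\infty)$ is compact and thin for every $a>0$, and for every $\varepsilon\notin E$,
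$$d_H(\overline{S_k}\cap K,\overline S\cap K)+d_H(\partial S_k\cap K,\partial S\cap K)+\operatorname{area}\big((S_k\triangle S)\cap K\big)=O(\delta_k).$$

Neither hypothesis 1 nor hypothesis 2 is assumed.

For an arbitrary compact $K$ we use the localised distance
$$d_K(S_k,S)=\max\Big\{\sup_{z\in\overline{S_k}\cap K}\operatorname{dist}(z,S),\ \sup_{z\in\overline S\cap K}\operatorname{dist}(z,S_k)\Big\},\qquad \sup\emptyset=0.$$
It equals $d_H(\overline{S_k},\overline S)$ when $K$ contains both sets. Theorem 1, applied to a disc containing $K$, gives $d_K(S_k,S)=O(\delta_k)$ off the exceptional set.

To treat the exceptional levels, we use Globevnik's modulus of complex convexity [9]:
$$\omega_X(s)=\sup\{\|y\|:\ \|x\|=1,\ \|x+\zeta y\|\le1+s\text{ for all }|\zeta|\le1\}.$$
The space $X$ is complex uniformly convex when $\omega_X(s)\to0$ as $s\to0$. Put $\varepsilon_*=(\inf u)^{-1/l}\in(0,\infty]$. If $T$ is bounded or generates a $C_0$ semigroup, then $\varepsilon_*=\infty$.

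**Theorem 2 (all levels but one).** Let $K$ be compact and $\varepsilon\ne\varepsilon_*$.

(a) If $X$ or $X^*$ is complex uniformly convex, with modulus $\omega$, then $d_K(S_k,S)\le C\omega(C\delta_k)$ for some $C$ and all large $k$.

(b) If $X$ is a Hilbert space or an $L^p$ space with $1\le p\le\infty$, then $d_K(S_k,S)=O(\delta_k^{1/2})$.

(c) If $X$ is a Hilbert space, then $\operatorname{area}((S_k\triangle S)\cap K)=O(\delta_k^{1/2})$. Moreover, $\{u=t\}\cap K$ lies on finitely many Lipschitz graphs, so it has finite length.

At $\varepsilon=\varepsilon_*$, convergence itself can fail [3, Example 2.4]. For Hilbert spaces, part (c) also strengthens [3, Theorem 3.2], from empty interior of the level sets to locally finite length.

**Theorem 3 (sharpness).** Let $l=1$.

(a) Let $E\subset(0,\infty)$ be nonempty, compact and thin. There is a bounded operator $T$ on a separable Hilbert space such that $T_k=(1+1/k)T$ satisfies $\delta_k\asymp1/k$ and
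$$d_H\big(\overline{\sigma_\varepsilon(T_k)},\overline{\sigma_\varepsilon(T)}\big)\asymp\delta_k^{1/2}\qquad\text{for every }\varepsilon\in E.$$

(b) The exponent in Theorem 2(c) cannot be increased.

By Theorems 1 and 3, a compact set $E\subset(0,\infty)$ can consist entirely of levels at which ordinary pseudospectra fail to converge linearly on a disc **if and only if $E$ is thin**. The answer is the same for bounded Hilbert space operators as for closed Banach space operators.

Below, $C$ and $c$ denote positive constants that may change from line to line.

## 2. Two lemmas

**Lemma 4.** The functions $u,u_k:\mathbb C\to(0,\infty]$ are continuous. For each compact $K$ and each $t>0$ there is $C_0$ such that, with $\eta_k=C_0\delta_k$, for all large $k$ and all $z\in K$,
$$u(z)>t+\eta_k\ \Rightarrow\ u_k(z)>t,\qquad u(z)<t-\eta_k\ \Rightarrow\ u_k(z)<t. \tag{1}$$

*Proof.* For a bounded operator $B$ on $\mathcal G$ and $w\in\mathbb C$, put $U(B,w)=\|(BW)^l\|$ if $W=(I-wB)^{-1}$ exists. Otherwise put $U(B,w)=\infty$.

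Take $B=R(\lambda_0)P$ and $w=z-\lambda_0$. The decomposition $\mathcal G=X\oplus\ker P$ shows that $W$ exists exactly when $z\in\rho(T)$, and that then $BW=R(z)P$. Since $\|P\|=1$, we get $u(z)=U(B,w)$. The same holds for $T_k$. It therefore suffices to show that $\min(U,M)$ is Lipschitz on bounded sets for each $M$, and then to take $M=t+1$.

Consider a point of a given bounded set at which $U\le M$. The identity
$$W=\sum_{j=0}^{l-1}(wB)^j+w^l(I-wB)^{l-1}(BW)^l$$
(compare [3, Lemma 4.5]) bounds $\|W\|$ uniformly. The Neumann series then gives uniform constants $d_0,C$ such that
$$|U(B',w')-U(B,w)|\le Cd\quad\text{whenever }d:=\|B'-B\|+|w'-w|\le d_0.$$
For two points at distance at most $d_0$, either this estimate applies or $U>M$ at both. Since $\min(U,M)$ is bounded, it is Lipschitz. ∎

If $\delta_k=0$ then $u_k=u$, so from now on we assume $\delta_k>0$.

A *gap* of a compact subset of $\mathbb R$ is a bounded component of its complement. For a finite set, $\Gamma$ is the sum of the square roots of the gap lengths.

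**Lemma 5.**

(a) For nonempty finite sets $E_1,\dots,E_n\subset\mathbb R$,
$$\Gamma\Big(\bigcup_iE_i\Big)\le\sum_i\Gamma(E_i)+\Gamma(\{\max E_1,\dots,\max E_n\}).$$
Consequently, finite unions of thin sets are thin.

(b) If $f:Z\to\mathbb R$ and $x:Z\to[a,b]$ satisfy $|f(z)-f(w)|\le|x(z)-x(w)|^2$ for all $z,w\in Z$, then $\Gamma(f(Z))\le b-a$.

(c) A compact thin set $E$ satisfies $\mathcal H^{1/2}(E)=0$.

*Proof.* (a) Consider a gap of the union, with left endpoint $s\in E_i$. If $s\neq\max E_i$, then $E_i$ has a gap starting at $s$ that is at least as long. Otherwise the set of maxima has such a gap. Distinct gaps have distinct left endpoints, so the inequality follows. The last assertion follows because thin sets are bounded.

(b) We may assume $Z$ is finite. Order it by $x$, and let $f_1,\dots,f_n$ be the corresponding values of $f$. Then $\sum|f_{i+1}-f_i|^{1/2}\le b-a$. If $f(Z)$ has $m$ gaps longer than $s^2$, these split it into $m+1$ clusters, all of which the sequence visits. So at least $m$ of the steps $|f_{i+1}-f_i|$ exceed $s^2$. Integrating over $s>0$ gives $\Gamma(f(Z))\le\sum|f_{i+1}-f_i|^{1/2}$.

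(c) An $s$-separated subset of $E$ has at most $1+\Gamma(E)s^{-1/2}$ points, so $E$ is Lebesgue null. Its gaps $I_i$ satisfy $\sum|I_i|^{1/2}\le\Gamma(E)$. Removing $I_1,\dots,I_n$ from the convex hull of $E$ leaves intervals $J$ that cover $E$. The length of each $J$ is the sum of the lengths of the gaps it contains. Hence $\sum_J|J|^{1/2}\le\sum_{i>n}|I_i|^{1/2}\to0$. ∎

## 3. A Sard theorem for norms of holomorphic functions

In this section $F:\Omega\to Y$ is any holomorphic map from an open set $\Omega\subset\mathbb C$ to a Banach space, and $u=\|F\|$. Write $\langle a,b\rangle=\operatorname{Re}(\bar ab)$ and
$$\partial u(z)=\big\{\overline{\varphi(F'(z))}:\ \varphi\in Y^*,\ \|\varphi\|\le1,\ \varphi(F(z))=u(z)\big\}.$$
This set is nonempty and convex. By the Banach–Alaoglu theorem, the graph of $\partial u$ over any compact $L\subset\Omega$ is compact. Since $u\ge\operatorname{Re}\varphi\circ F$, Taylor's formula gives
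$$u(w)-u(z)\ge\langle v,w-z\rangle-C_L|w-z|^2\qquad(z,w\in L,\ v\in\partial u(z)). \tag{2}$$

**Theorem 6.** For every compact $L\subset\Omega$, the set $\{u(z):z\in L,\ 0\in\partial u(z)\}$ is thin.

When $F$ is the resolvent of a normal operator, $1/u$ is the distance to the spectrum. In that case Theorem 6 is the theorem of Fu [8] on critical values of planar distance functions, in the form given by Rataj and Zajíček [14]. The Lipschitz graph argument in Step 3 is in the spirit of that work. The additional difficulty here is that the second-order term at a critical point can be arbitrarily small. Steps 1 and 2 deal with this.

*Proof.* By Lemma 5(a), we may split the critical set into finitely many small parts and treat each separately. After rescaling the variable and $F$, we may assume that the part has diameter at most $1$, and that $F$ is holomorphic with $\|F\|\le1$ on the disc of radius $2$ about each of its points. It suffices to bound $\Gamma(u(Z))$ by an absolute constant for every finite subset $Z$ of this part. All constants in the rest of the proof are absolute.

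For $z\in Z$ choose $\varphi_z$ as in the definition of $\partial u(z)$, with $\varphi_z(F'(z))=0$. Let $a_m(z)$ be the Taylor coefficients of $\varphi_z\circ F$ at $z$. Cauchy's estimates give $|a_m(z)|\le2^{-m}$, so
$$u(w)-u(z)\ge\operatorname{Re}\sum_{m=2}^4a_m(z)(w-z)^m-|w-z|^5\qquad(z,w\in Z). \tag{3}$$

Fix
$$N=2^{20},\qquad h=\frac1{2N},\qquad\kappa=\frac{h^4}5,\qquad\gamma=0.45,\qquad\beta=0.46 .$$
Then $4N^2\le N^{5\gamma}$, $\ 40N\le N^{3\gamma}$, and $\gamma<\beta<\frac12$.

### Step 1. Cubic and quartic points are sparse

*Claim.* Let $V\subset Z$ have diameter at most $\rho$. Suppose that for some $m\in\{3,4\}$ and $b\ne0$,
$$u(w)-u(z)\ge\operatorname{Re}\big(b(w-z)^m\big)-h^4|b|\rho^m\qquad(z,w\in V). \tag{4}$$
Then $V$ is a union of at most $40N$ sets of diameter at most $\rho/N$.

By rotating and scaling we may take $b=\rho=1$. Then $V$ lies in a unit square with sides parallel to the axes. Divide the square into $2N$ horizontal strips of height $h$.

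Suppose one strip contains points $z_1,z_2,z_3\in V$ such that $\xi=z_2-z_1$ and $\zeta=z_3-z_2$ both have real part at least $10h$. Then $\xi$, $\zeta$ and $\xi+\zeta$ have modulus at least $10h$ and argument in $[-0.1,0.1]$.

- If $m=4$, add (4) for the pairs $(z_1,z_2)$ and $(z_2,z_1)$. This gives $\operatorname{Re}\xi^4\le h^4$. But $\operatorname{Re}\xi^4\ge(10h)^4\cos0.4>h^4$.
- If $m=3$, add (4) for the pairs $(z_1,z_3)$, $(z_3,z_2)$ and $(z_2,z_1)$. Since $(\xi+\zeta)^3-\zeta^3-\xi^3=3\xi\zeta(\xi+\zeta)$, this gives $\operatorname{Re}(\xi\zeta(\xi+\zeta))\le h^4$. But the left side is at least $(10h)^3\cos0.3>h^4$.

So no such triple exists. Every point of $V$ in a strip therefore has real part within $10h$ of that of the leftmost or the rightmost point of $V$ in the strip. These points are covered by $20$ squares of side $h$, each of diameter less than $1/N$. The claim follows.

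### Step 2. Covering the degenerate points

For $z\in Z$ and $s>0$ put
$$p_z(s)=\max\{|a_3(z)|s^3,\ |a_4(z)|s^4,\ s^5\}.$$
Every function $p$ of this form satisfies
$$\lambda^3p(s)\le p(\lambda s)\le\lambda^5p(s)\qquad(\lambda\ge1). \tag{5}$$
For $0<\tau\le1$, define $r_z(\tau)\in(0,1]$ by $p_z(r_z(\tau))=\tau$, and put
$$Z_\tau=\{z\in Z:\ |a_2(z)|\,r_z(\tau)^2\le\tau\}.$$
Since $p_z(s)/s^2$ increases with $s$, the sets $Z_\tau$ increase with $\tau$. Also $Z_1=Z$.

*Claim.* $Z_\tau$ is a union of at most $C\tau^{-\beta}$ sets $V$, each with a number $r>0$ such that
$$\operatorname{diam}V\le r,\qquad r/2\le r_z(\tau)\le2r\quad(z\in V). \tag{6}$$

Choose a set of $O(\log(2/\tau))$ points in the closed unit disc such that every $a$ in that disc satisfies $|a-b|\le\kappa\max(|b|,\tau)$ for some chosen point $b$. For instance, take $0$ together with a net of bounded size in each dyadic annulus that meets $\{\kappa\tau\le|a|\le1\}$.

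Approximating $a_3(z)$ and $a_4(z)$ in this way splits $Z_\tau$ into $O(\log^2(2/\tau))$ classes. Fix a class $W$, with approximating values $b_3,b_4$. Put
$$p(s)=\max\{|b_3|s^3,|b_4|s^4,s^5\},$$
and define $r\in(0,1]$ by $p(r)=\tau$. For $z\in W$ and $r\le\rho\le1$ we have
$$|a_m(z)-b_m|\rho^m\le\kappa p(\rho)\qquad(m=3,4). \tag{7}$$
In particular $|p_z(r)-\tau|\le\kappa\tau$, so (5) gives $r/2\le r_z(\tau)\le2r$. Hence $|a_2(z)|r^2\le4\tau$. Using (5) again,
$$|a_2(z)|\rho^2\le4(r/\rho)\,p(\rho). \tag{8}$$

Let $\rho_j=N^{-j}$, and let $J\ge0$ be the least index with $\rho_J\le r$. Let $n_j$ be the least number of subsets of $W$ of diameter at most $\rho_j$ that cover $W$. Then $n_0=1$, and subdividing squares gives $n_{j+1}\le4N^2n_j$.

Call an index $0\le j<J$ *good* if $4r/\rho_j\le\kappa$ and two of the three terms defining $p(\rho_j)$ are at most $\kappa p(\rho_j)$. The first condition fails for only boundedly many $j<J$. If the second fails, two nonzero terms have ratio in $[\kappa,1/\kappa]$. Each such ratio is geometric in $j$, with quotient $N^{\pm1}$ or $N^{\pm2}$. So the number of indices that are not good is bounded by an absolute constant.

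Let $j$ be good, and let $m$ be the degree of the largest term of $p(\rho_j)$.

- If $m=5$, then $p(\rho_{j+1})\le N^{-5}p(\rho_j)$, because $\kappa\le N^{-2}$. Also $n_{j+1}\le4N^2n_j$.
- If $m\in\{3,4\}$, then (4) holds with $b=b_m$ and $\rho=\rho_j$ on every subset of $W$ of diameter at most $\rho_j$. Indeed, passing from (3) to (4) produces five errors: one from (8), two from (7), and the two smaller terms of $p$. Each is at most $\kappa p(\rho_j)=\kappa|b_m|\rho_j^m$. Step 1 gives $n_{j+1}\le40Nn_j$, and (5) gives $p(\rho_{j+1})\le N^{-3}p(\rho_j)$.

In both cases $n_{j+1}p(\rho_{j+1})^\gamma\le n_jp(\rho_j)^\gamma$. At any other index this quantity grows by a factor of at most $4N^2$. Since $p(\rho_0)=1$ and $p(\rho_J)\ge N^{-5}\tau$, we obtain $n_J\le C\tau^{-\gamma}$. Summing over the classes gives at most $C\tau^{-\gamma}\log^2(2/\tau)\le C'\tau^{-\beta}$ sets, which proves the claim.

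### Step 3. Nondegenerate points lie on Lipschitz graphs

Let $V\subset Z_\tau$ and $r$ satisfy (6). For $z,w\in V$ put $\xi=(w-z)/r$ and $q(z)=a_2(z)r^2/\tau$. Then $|\xi|\le1$, $|q(z)|\le4$ and $p_z(r)\le32\tau$. So (3) gives
$$\frac{u(w)-u(z)}\tau\ge\operatorname{Re}\big(q(z)\xi^2\big)-96|\xi|^3. \tag{9}$$
Applying this also with $z$ and $w$ exchanged,
$$|u(w)-u(z)|\le100\,\tau|\xi|^2\le100\,\tau. \tag{10}$$
Together with Step 2, this shows:
$$u(Z_\tau)\text{ is covered by at most }C\tau^{-\beta}\text{ intervals of length }\tau. \tag{11}$$

If $z\in V\setminus Z_{\tau/2}$, then $|a_2(z)|r_z(\tau)^2\ge|a_2(z)|r_z(\tau/2)^2>\tau/2$. By (6), $|q(z)|\ge1/8$. Split $V\setminus Z_{\tau/2}$ into boundedly many *pieces*, each of diameter at most $r/2000$, on each of which $\arg q$ varies by at most $1/4$.

Fix a piece $V'$, and rotate the coordinate so that $|\arg q|\le1/4$ on it. Suppose distinct points $z,w\in V'$ had $|\arg\xi|\le1/4$ or $|\arg(-\xi)|\le1/4$. Then
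$$\operatorname{Re}\big(q(z)\xi^2\big),\ \operatorname{Re}\big(q(w)\xi^2\big)\ \ge\ |\xi|^2/16\ >\ 96|\xi|^3 .$$
By (9), both $u(w)>u(z)$ and $u(z)>u(w)$, which is impossible.

Hence $|\xi|\le5|\operatorname{Im}\xi|$ for all pairs in $V'$, and (10) gives $|u(w)-u(z)|\le2500\,\tau|\operatorname{Im}\xi|^2$. Lemma 5(b), with $x(z)=50\sqrt\tau\,\operatorname{Im}z/r$, yields
$$\Gamma(u(V'))\le\sqrt\tau. \tag{12}$$

### Step 4. Summation

For each $j\ge0$, Steps 2 and 3 write $Z_{2^{-j}}\setminus Z_{2^{-j-1}}$ as a union of at most $C2^{\beta j}$ nonempty pieces, which we call generation $j$. Since $Z$ is finite, only finitely many generations occur. The remaining points of $Z$ form the set $Z_*=\bigcap_\tau Z_\tau$.

Let $H$ consist of $u(Z_*)$ and the numbers $\max u(V')$ for all pieces $V'$. Apply Lemma 5(a), treating the points of $Z_*$ as singletons. With (12) this gives
$$\Gamma(u(Z))\le C\sum_{j\ge0}2^{(\beta-1/2)j}+\Gamma(H).$$

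For each $j$, the generations before $j$ contribute at most $C2^{\beta j}$ points to $H$. The rest of $H$ lies in $u(Z_{2^{-j}})$. By (11), $H$ is covered by at most $C2^{\beta j}$ intervals of length $2^{-j}$. It therefore has at most $C2^{\beta j}$ gaps longer than $2^{-j}$. Also $\operatorname{diam}H\le4$, by (3). Grouping the gaps dyadically by length gives
$$\Gamma(H)\le C\sum_{j\ge0}2^{(\beta-1/2)j}.$$
The series converges because $\beta<1/2$. ∎

## 4. Proof of Theorem 1

We return to $F(z)=R(z)^l$ on $\Omega=\rho(T)$. Call $z\in K\cap\Omega$ **$K$-critical** if, for some $v\in\partial u(z)$, the function $w\mapsto\langle v,w-z\rangle$ is nonnegative on all of $K$ or nonpositive on all of $K$. Put
$$E=\{u(z)^{-1/l}:\ z\text{ is }K\text{-critical}\}.$$

**The size of $E$.** Fix $a>0$. By Lemma 4, $L=K\cap\{u\le a^{-l}\}$ is a compact subset of $\Omega$. The $K$-critical points in $L$ form a compact set, because the graph of $\partial u$ over $L$ is compact. Hence $E\cap[a,\infty)$ is compact.

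The function $u$ is bounded away from zero on $L$, so $s\mapsto s^{-1/l}$ is monotone and Lipschitz on $u(L)$. It therefore suffices to show that the values of $u$ at the $K$-critical points of $L$ form a thin set. Theorem 6 handles the points for which one can take $v=0$.

For each remaining point $z$, choose $n=\pm v/|v|$ so that $\langle n,w-z\rangle\le0$ on $K$, and put $p=z+n$. Then $p$ lies on $\{\operatorname{dist}(\cdot,K)=1\}$, which is a closed convex curve of finite length. For two such triples $(z,n,p)$ and $(z',n',p')$,
$$0\le\langle n,z-z'\rangle\le\langle n-n',z-z'\rangle$$
and
$$|p-p'|^2=|z-z'|^2+2\langle n-n',z-z'\rangle+|n-n'|^2 .$$
Thus $|\langle n,z'-z\rangle|$ and $|z'-z|^2$ are both at most $|p-p'|^2$. The vectors $v$ are bounded on $L$, so (2) and symmetry give
$$|u(z)-u(z')|\le C|p-p'|^2 .$$
Apply Lemma 5(b), with $x(z)$ a constant multiple of the arclength parameter of $p$. These values of $u$ form a thin set. By Lemma 5(a), $E\cap[a,\infty)$ is thin.

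**Ascent and descent inside $K$.** Let $\varepsilon\notin E$, and let $z\in K$ satisfy $u(z)=t$. Since $z$ is not $K$-critical, for both signs
$$\min_{v\in\partial u(z)}\ \max_{w\in K}\ \pm\langle v,w-z\rangle>0 .$$
Both $K$ and $\partial u(z)$ are compact and convex. By the minimax theorem there are $w_\pm\in K$ with $\pm\langle v,w_\pm-z\rangle>0$ for all $v\in\partial u(z)$. By compactness of the graph of $\partial u$, there are $c>0$ and a closed disc $D\subset\Omega$ centred at $z$ such that
$$\pm\langle v,w_\pm-y\rangle\ge2c\qquad(y,y'\in D,\ v\in\partial u(y')). \tag{13}$$

Let $D'$ be the concentric open disc of half the radius. For $y\in K\cap D'$ put $y_\pm=y+s(w_\pm-y)$. For small $s>0$, uniformly in $y$, these points lie in $K\cap D$. Apply (2) and (13), with base point $y$ for $y_+$ and base point $y_-$ for $y$. For small $s$ this gives
$$u(y_+)\ge u(y)+cs,\qquad u(y_-)\le u(y)-cs .$$

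Put $L_\eta=\{y\in K:|u(y)-t|\le\eta\}$. Finitely many of the discs $D'$ cover $L_0$, and by compactness they cover $L_\eta$ for all small $\eta$. Take $\eta=\eta_k$ and $s=3\eta_k/c$, and use (1). For large $k$, every $y\in L_{\eta_k}$ then has points $y_\pm\in K$ with
$$|y_\pm-y|\le C\delta_k,\qquad y_+\in S\cap S_k,\qquad y_-\notin S\cup S_k. \tag{14}$$

**The Hausdorff distances.** Let $y\in K\cap(\overline S\cup\overline{S_k})$. By (1), $u(y)\ge t-\eta_k$. If $u(y)>t+\eta_k$, then $y\in S\cap S_k$. Otherwise (14) applies. In both cases $y$ is within $C\delta_k$ of $K\cap S\cap S_k$, which bounds the first distance.

Now let $y\in K\cap(\partial S\cup\partial S_k)$. Then $u(y)=t$ or $u_k(y)=t$, so $y\in L_{\eta_k}$. By (14), the segment $[y_-,y_+]\subset K$ meets both $\partial S$ and $\partial S_k$ within $C\delta_k$ of $y$. This bounds the second distance.

**The area.** By (1), $(S_k\triangle S)\cap K\subset L_{\eta_k}$. For each disc $D$ put $e=w_+-z$. If $D$ was chosen small enough, (2) and (13) give $u(y+se)\ge u(y)+cs$ whenever $s\ge0$ and $y,y+se\in D$. So each line parallel to $e$ meets $D\cap L_\eta$ in a set of diameter at most $2|e|\eta/c$. Fubini's theorem gives $\operatorname{area}L_\eta=O(\eta)$. ∎

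## 5. Proof of Theorem 2

If $\varepsilon>\varepsilon_*$, then $t<\inf u$. By (1), $K\subset S\cap S_k$ for large $k$, and all the claims are trivial.

So let $\varepsilon<\varepsilon_*$. Choose $\mu$ with $u(\mu)<t$, and put
$$\eta_0=\frac{t-u(\mu)}3,\qquad L_\eta=\{z\in K:|u(z)-t|\le\eta\},\qquad L=L_{\eta_0}.$$
Choose $r_0\in(0,1]$ so that the closed $r_0$-neighbourhood of $L$ lies in $\rho(T)$. We use (1) on the closed $1$-neighbourhood of $K$.

**A uniform lower bound for the derivative.** This step makes the argument of [3, Theorem 3.4] quantitative. The resolvent identity gives
$$R(\mu)=R(z)+(\mu-z)\big(I+(\mu-z)R(\mu)\big)R(z)^2 .$$
Take $l$-th powers and use $F'(z)=lR(z)^{l+1}$. We get $F(\mu)=F(z)+D_zF'(z)$, where $\|D_z\|\le C$ for $z\in L$. Hence, for unit vectors $x$,
$$\|F(z)x\|\le u(\mu)+C\|F'(z)x\| .$$
On $L$ we have $u\ge u(\mu)+2\eta_0$. So there is $c_0>0$ such that, for every $z\in L$, some unit vectors $x_j$ satisfy
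$$\|F(z)x_j\|\to u(z),\qquad\|F'(z)x_j\|\ge c_0. \tag{15}$$
The operators involved commute, so the same statement holds for their adjoints on $X^*$.

**(a)** We argue in $X$. If it is $X^*$ that is complex uniformly convex, replace the operators by their adjoints.

Let $0<\eta\le\eta_0$, $z\in L_\eta$ and $r\le r_0$. Suppose that $u\le t+\eta$ on the closed disc of radius $r$ about $z$. For $|\zeta|\le1$,
$$F(z)+\tfrac12r\zeta F'(z)=\frac1{2\pi}\int_0^{2\pi}F(z+r\zeta e^{i\theta})(1+\cos\theta)\,d\theta ,$$
so this operator has norm at most $t+\eta$.

Apply it to $x_j$ and divide by $\|F(z)x_j\|$, which is at most $2t$. Since $u(z)\ge2t/3$, we have $(t+\eta)/u(z)\le1+3\eta/t$. For large $j$, the definition of $\omega$ and (15) give
$$\frac{c_0r}{4t}\le\omega(4\eta/t).$$
This fails for $r=(5t/c_0)\,\omega(4\eta/t)$. That radius is positive because $\omega(s)\ge s$, and it is at most $r_0$ for small $\eta$. So, for small $\eta$, every $z\in L_\eta$ is within this distance of a point where $u>t+\eta$.

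For $\eta=\eta_k$, such a point lies in $S\cap S_k$ by (1). Also by (1), each point of $K\cap(\overline S\cup\overline{S_k})$ lies in $L_{\eta_k}$ or in $S\cap S_k$. This proves (a).

**(b)** In a Hilbert space, the parallelogram law gives $\omega(s)\le\sqrt{2s+s^2}$.

For $L^p$ with $1\le p\le2$, the bound $\omega(s)=O(\sqrt s)$ as $s\to0$ is known (see [7]). We include the short proof. The mean of $|1+re^{i\theta}|$ over $\theta$ is continuous in $r$, exceeds $1$ for $r>0$, is at least $r$, and equals $1+r^2/4+O(r^4)$ near $0$. Hence, for some $c>0$,
$$\frac1{2\pi}\int_0^{2\pi}|a+e^{i\theta}b|\,d\theta\ge(|a|^2+c|b|^2)^{1/2}\qquad(a,b\in\mathbb C).$$
Jensen's inequality and the reverse Minkowski inequality in $L^{p/2}$ now give
$$\max_\theta\|x+e^{i\theta}y\|_p^p\ge\int(|x|^2+c|y|^2)^{p/2}\ge(\|x\|_p^2+c\|y\|_p^2)^{p/2},$$
which implies the bound.

For $2<p<\infty$, the dual of $L^p$ is $L^{p'}$ with $1<p'<2$. By Kakutani's representation theorem, the dual of $L^\infty$ is isometric to an $L^1$ space. So (b) follows from (a) in all cases.

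**(c)** We use a uniform version of the Taylor expansion in [6]. For $z\in L$ and $x_j$ as in (15), put $g_j(\zeta)=\|F(z+\zeta)x_j\|^2$. The derivatives of $g_j$ up to order three are bounded on $|\zeta|\le r_0$, uniformly in $z$ and $j$. Also
$$\Delta g_j(0)=4\|F'(z)x_j\|^2\ge4c_0^2 .$$
Pass to a subsequence along which the second-order Taylor polynomials converge. This gives
$$u(z+\zeta)^2\ge u(z)^2+\ell(\zeta)+Q(\zeta)-C|\zeta|^3\qquad(|\zeta|\le r_0).$$
Here $\ell$ is real-linear, and $Q$ is a real quadratic form of uniformly bounded norm whose largest eigenvalue is at least $c_0^2$.

There is therefore $\vartheta\in(0,\pi/2)$, independent of $z$, such that $Q(\zeta)\ge c_0^2|\zeta|^2/2$ whenever $\zeta$ makes an angle at most $\vartheta$ with the corresponding eigenline. The part of this double cone where $\ell\ge0$ contains a sector of opening $\vartheta$.

Fix finitely many sectors $\Sigma_i$ of opening $\vartheta/2$ such that every sector of opening $\vartheta$ contains one of them. Then there is $r_1>0$ such that each $z\in L$ satisfies, for some $i$,
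$$u(z+\zeta)^2\ge u(z)^2+\tfrac14c_0^2|\zeta|^2\qquad(\zeta\in\Sigma_i,\ |\zeta|\le r_1).$$
For each $i$, the set of $z\in L$ with this property is closed. Cover it by finitely many closed subsets $M$ of diameter at most $r_1$. On each $M$,
$$z'-z\in\pm\Sigma_i\quad\Longrightarrow\quad|z'-z|^2\le C|u(z')-u(z)| .$$

In particular, no two distinct points of $M\cap\{u=t\}$ differ by a vector in $\pm\Sigma_i$. So this set lies on a Lipschitz graph over the line perpendicular to the axis of $\Sigma_i$.

Moreover, each line parallel to that axis meets $M\cap L_\eta$ in a set of diameter $O(\sqrt\eta)$. Fubini's theorem gives $\operatorname{area}L_\eta=O(\sqrt\eta)$. Since $(S_k\triangle S)\cap K\subset L_{\eta_k}$, the proof is complete. ∎

## 6. Proof of Theorem 3

As in the examples of [15] and [3], we use direct sums of $2\times2$ blocks. For $\alpha>0$ let
$$A_\alpha=\begin{pmatrix}0&\alpha+2\\ \alpha&0\end{pmatrix},$$
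and let $s_\alpha(z)$ be the smallest singular value of $A_\alpha-z$. Then
$$2s_\alpha(z)=\sqrt{f+2d}-\sqrt{f-2d},$$
where $f=\alpha^2+(\alpha+2)^2+2|z|^2$ is the squared Hilbert–Schmidt norm and $d=|\alpha(\alpha+2)-z^2|$ is the modulus of the determinant.

For $z=x+iy$ we have $d\ge\alpha(\alpha+2)-x^2+y^2$. Hence
$$s_\alpha(x+iy)\ge\sqrt{(\alpha+1)^2+y^2}-\sqrt{1+x^2}, \tag{16}$$
with equality when $y=0$ and $|x|\le\alpha$.

For a bounded operator $T\ne0$, put $s(z)=\|(T-z)^{-1}\|^{-1}$ and $T_k=(1+1/k)T$. Fix $\lambda_0$ with $|\lambda_0|>2\|T\|$. The second resolvent identity gives $\delta_k\asymp1/k$. By scaling,
$$\sigma_\alpha(T_k)=\Big(1+\frac1k\Big)\Big\{z:\ s(z)<\alpha-\frac\alpha{k+1}\Big\}. \tag{17}$$

**(a)** Put $b=1+\max E$, and for $\alpha\in E$ put
$$y_\alpha=2\sqrt b\ \Gamma(E\cap(0,\alpha]).$$
These numbers are bounded because $E$ is thin. If $\alpha<\alpha'$ lie in $E$, any increasing sequence in $E\cap(0,\alpha]$ can be extended to end with $\alpha,\alpha'$. Hence $y_{\alpha'}-y_\alpha\ge2\sqrt{b(\alpha'-\alpha)}$. So for all $\alpha,\alpha'\in E$,
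$$\tfrac12(y_\alpha-y_{\alpha'})^2\ge2b|\alpha-\alpha'|\ge|(\alpha+1)^2-(\alpha'+1)^2|. \tag{18}$$

Choose a countable set $E_0\subset E$ such that the pairs $(\alpha,y_\alpha)$ with $\alpha\in E_0$ are dense among those with $\alpha\in E$. Define the bounded operator
$$T=\bigoplus_{\alpha\in E_0}(A_\alpha+iy_\alpha).$$
By continuity of singular values, $s(z)=\inf_{\alpha\in E}s_\alpha(z-iy_\alpha)$.

Fix $\alpha\in E$. The equality case of (16) gives $s(iy_\alpha+x)<\alpha$ for small real $x\ne0$. Thus $iy_\alpha\in\overline{\sigma_\alpha(T)}$.

Next let $\zeta=x+iy$ with $|\zeta|\le1$. For $\alpha'\in E$ we have $(y+y_\alpha-y_{\alpha'})^2+y^2\ge\frac12(y_\alpha-y_{\alpha'})^2$. So (18) gives
$$(\alpha'+1)^2+(y+y_\alpha-y_{\alpha'})^2\ge(\alpha+1)^2-y^2 .$$
Applying (16) to every block,
$$s(iy_\alpha+\zeta)\ge\sqrt{(\alpha+1)^2-y^2}-\sqrt{1+x^2}\ge\alpha-|\zeta|^2 .$$
By (17), for large $k$,
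$$\operatorname{dist}\big(iy_\alpha,\sigma_\alpha(T_k)\big)\ge\sqrt{\frac\alpha{k+1}}-\frac{y_\alpha}k\ge\frac c{\sqrt k}.$$
This is the lower bound. The upper bound is Theorem 2(b), applied to a disc containing all the pseudospectra concerned.

**(b)** Fix $\alpha>0$ and take
$$T=\bigoplus_{y\in[0,1]\cap\mathbb Q}(A_\alpha+iy).$$
By the equality case of (16), $\sigma_\alpha(T)$ contains $\{x+iy:\ 0<|x|\le\alpha,\ 0\le y\le1\}$. On the other hand, (16) gives $s(x+iy)\ge\alpha-x^2$ everywhere. By (17), $\sigma_\alpha(T_k)$ misses the strip $|x|\le\sqrt{\alpha/(k+1)}$. For large $k$, the symmetric difference therefore has area at least $2\sqrt{\alpha/(k+1)}\asymp\delta_k^{1/2}$. ∎
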